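\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\title{Chains of Word Equations, Erasing Solutions and Convexity:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Saarela proved that if every equation in a sequence of word equations
on $n$ unknowns removes a solution of rank $n-1$,
then the number of equations is at most quadratic
in the length of the first one.
We give a short self-contained proof of this theorem
and of its consequences for three unknowns.
A change of variables reduces the algebraic part
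to solutions that just erase an unknown,
and the counting is done by convexity.
The proof also gives a linear bound,
as first obtained by Holub and \v{Z}emli\v{c}ka,
without factorizing any polynomials.
\end{abstract}

\section{Introduction}

A system of word equations is independent
if none of its equations follows from the others.
Every such system on finitely many unknowns is finite \cite{AlLa85,Gu86},
and the problem of bounding its size goes back to \cite{CuKa83}.

The first nontrivial bounds are due to Saarela \cite{Sa15}.
He considered sequences $E_1, \dots, E_m$ of nontrivial equations on $n$ unknowns
along which the set of common solutions of rank $n-1$
decreases strictly and stays nonempty.
His main theorem says that $m \leq N + 1$
whenever $N$ hyperplanes cover the length types
of the solutions of rank $n-1$ of the pair $E_1, E_2$,
and that $m \leq K^2 + 1$,
where $K$ is the total number of occurrences of two suitable unknowns in $E_1$.
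Bounds for independent systems and chains on three unknowns follow.

The closest later work is by Holub and \v{Z}emli\v{c}ka \cite{HoZe15},
who reduced the number of hyperplanes needed from $K^2$ to $2K$.
For three unknowns more is known.
Nowotka and Saarela reduced that case
to one-variable equations with constants \cite{NoSa18}
and proved that an independent system with a nonperiodic solution
has at most 17 equations \cite{NoSa22}.
Hamai \cite{Ha26} has found such a system of three equations
and has announced that three is the maximum.
These results do not cover the theorem for $n$ unknowns.

In this article we prove Saarela's theorem in full by a shorter argument.
The proofs in \cite{Sa15} and \cite{HoZe15}
encode both equations and solutions as vectors of polynomials,
and construct from a solution of rank $n-1$
as many linearly independent vectors over a field of rational functions.
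This shows that certain determinants vanish at the length types of solutions.
More work is then needed to get from these points to whole hyperplanes,
and to count the hyperplanes.
In \cite{Sa15} it is done with
linear systems indexed by permutations and with minimal covers.
In \cite{HoZe15} it is done by attaching an irreducible binomial
to every hyperplane, proving that it divides the determinants,
and studying the monomials of the resulting product.

We replace these steps by two observations.
First, an elementary transformation of the unknowns
acts on the matrix of a pair of equations by column operations.
So it is enough to look at a solution
that erases one unknown and is injective on the rest.
For equations with such a solution, all columns but one are zero,
and this is seen on a whole hyperplane at once.
Solutions never have to be encoded.
Second, the set where a given term of a determinant is the unique lowest term
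is convex, and the determinant has no zeros there.
Counting these sets counts the hyperplanes.

Several ingredients are borrowed.
Elementary transformations are classical \cite{Lo83}.
The matrix, its minors and the idea of examining their lowest terms
come from \cite{Sa15},
where the matrices of elementary transformations also appear,
acting on solutions.
The entries are abelianized Fox derivatives,
and Lemma \ref{lem:inv} is a case of the chain rule \cite{Fo53}.
The criterion in Theorem \ref{thm:crit} is implicit in \cite{Sa15,HoZe15}.
The count of $2K$ possible lowest terms,
and the idea that different sides of the hyperplanes need different terms,
are from \cite[Lemma 18 and Theorem 14]{HoZe15},
where the latter is derived from the factorization.
Our contribution is the shorter route; we claim no better bounds.
None of the cited results is used in the proofs.

The article is organized as follows.
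Section \ref{sect:basic} attaches a hyperplane to every solution of rank $n-1$.
Section \ref{sect:pairs} shows that this hyperplane decides
which further equations the solution satisfies.
The hyperplanes are counted in Section \ref{sect:count},
and the main theorem and its corollary are deduced in Section \ref{sect:ind}.

\section{Basic Lemmas} \label{sect:basic}

Let $\Xi$ be a set of $n \geq 2$ unknowns, $\Sigma$ an alphabet
and $\eps$ the empty word.
An \emph{equation} $E: u = v$ is a pair of words $u, v \in \Xi^*$,
and its \emph{solutions} are the morphisms $h: \Xi^* \to \Sigma^*$
with $h(u) = h(v)$.
We write $|w|_x$ for the number of occurrences of $x$ in $w$,
and $|E|_x = |uv|_x$.
The equation is \emph{trivial} if $u$ and $v$ coincide,
and \emph{balanced} if $|u|_x = |v|_x$ for all $x$.
For a morphism $\phi: \Xi^* \to \Xi^*$,
the equation $\phi(u) = \phi(v)$ is denoted by $\phi(E)$.

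The \emph{rank} of $h$ is the least size of a set of words $A$
with $h(\Xi) \subseteq A^*$,
and $h$ is \emph{periodic} if its rank is at most one.
For a system $T$, let $\Sol(T)$ be the set of common solutions of its equations
and $\Sol_r(T)$ the set of those of rank $r$.

We identify a vector $L \in \R^n$, indexed by the unknowns,
with the additive map $\Xi^* \to \R$ given by $L(w) = \sum_x |w|_x L(x)$.
The \emph{length type} of $h$ is the vector $L_h$ with $L_h(x) = |h(x)|$.
A \emph{hyperplane} is a linear subspace of $\R^n$ of dimension $n-1$.
(Subspaces of $\Q^n$ are used in \cite{Sa15}.
This makes no difference, since they can be replaced by their real spans,
and the hyperplanes $H_h$ below are defined over $\Q$.)
The length types of the solutions of $E$ lie in
\begin{equation*}
    W_E = \{L \in \R^n \mid L(u) = L(v)\},
\end{equation*}
which is $\R^n$ if $E$ is balanced and a hyperplane otherwise.

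An \emph{elementary transformation} is a morphism $\phi: \Xi^* \to \Xi^*$
that maps an unknown $y$ to $xy$, where $x \ne y$, and fixes the other unknowns.
It is injective, since it is undone by deleting the $x$ in front of every $y$.
The linear map $L \mapsto L \circ \phi$ adds one coordinate to another,
so it is invertible.
Both properties pass to compositions.
The morphism $\Xi^* \to \Xi^*$ that deletes the unknown $z$
is denoted by $\pi_z$.

The first lemma is a standard form of the defect theorem.

\begin{lemma} \label{lem:erase}
If $h$ solves a nontrivial equation, then $h = g \circ \phi$,
where $\phi$ is a composition of elementary transformations
and $g(z) = \eps$ for some unknown $z$.
In particular, $h$ has rank at most $n-1$.
If the rank is $n-1$, then in every such factorization
$g$ is injective on $(\Xi \smallsetminus \{z\})^*$.
\end{lemma}

\begin{proof}
We prove the first claim for all $n \geq 1$ by induction on $\sum_x |h(x)|$.
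If $h$ erases an unknown, let $\phi$ be the identity.
Otherwise, after their longest common prefix,
the sides of the equation continue with distinct unknowns $x$ and $y$,
and we may assume that $h(y) = h(x) w$.
Then $h = h' \circ \psi$, where $\psi$ is the transformation $y \mapsto xy$,
$h'(y) = w$, and $h'$ agrees with $h$ on the other unknowns.
As $\psi$ is injective, $h'$ solves a nontrivial equation,
and the induction hypothesis applies to it.

The images of $h$ are products of the $n-1$ words $g(x)$, $x \ne z$,
which bounds the rank.
If the restriction of $g$ to $(\Xi \smallsetminus \{z\})^*$ is not injective,
then it solves a nontrivial equation on $n-1$ unknowns.
Its rank, and hence that of $h$, is then at most $n-2$.
\end{proof}

For every solution $h$ of rank $n-1$ of a nontrivial equation,
we fix such $g$, $\phi$ and $z$,
taking $\phi$ to be the identity if $h$ erases an unknown.
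Since $g = g \circ \pi_z$, the lemma shows that for every equation $F$,
\begin{equation} \label{eq:solves}
    h \text{ solves } F
    \quad \Longleftrightarrow \quad
    \pi_z(\phi(F)) \text{ is trivial}.
\end{equation}
We attach to $h$ the hyperplane
\begin{equation*}
    H_h = \{L \circ \phi \mid L \in \R^n, \ L(z) = 0\}.
\end{equation*}
It contains $L_h = L_g \circ \phi$.
If $h$ solves $F$, then $H_h \subseteq W_F$ by \eqref{eq:solves},
with equality if $F$ is not balanced.

The next lemma is needed only for the statements about arbitrary covers.

\begin{lemma} \label{lem:cover}
Let $T$ be a system containing a nontrivial equation
and let $h \in \Sol_{n-1}(T)$.
If hyperplanes $V_1, \dots, V_N$ cover the length types of $\Sol_{n-1}(T)$,
then $H_h$ is one of them.
\end{lemma}

\begin{proof}
The rank of $h$ is at most $|\Sigma|$,
so we can choose distinct letters $a_x \in \Sigma$ for $x \ne z$.
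Given positive integers $k_x$,
let $g'(x) = a_x^{k_x}$ for $x \ne z$ and $g'(z) = \eps$.
Then $h' = g' \circ \phi$ solves $T$ by \eqref{eq:solves}.
The matrix $(|h'(y)|_{a_x})_{x,y}$
has the $n-1$ independent rows $k_x e_x \circ \phi$,
where the $e_x$ are unit vectors.
If the words $h'(y)$ are products of $r$ words,
then its columns lie in the span of $r$ vectors, so $r \geq n-1$.
Thus $h' \in \Sol_{n-1}(T)$.

Let $f_i$ be a linear form with kernel $V_i$.
The product $f_1 \cdots f_N$ vanishes at
$L_{h'} = \sum_{x \ne z} k_x e_x \circ \phi$ for all positive integers $k_x$,
so it is zero as a polynomial in the $k_x$.
Then so is one of its factors, which means that $H_h = V_i$ for some $i$.
\end{proof}

\section{Pairs of Equations} \label{sect:pairs}

In this section we determine when a solution of one equation solves another.
We use finite sums $\sum c_i X^{r_i}$
with integer coefficients and real exponents.
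They form an integral domain, because lowest terms multiply.

Let $L \in \R^n$.
If an occurrence of $x$ in a word $w$ is preceded by the prefix $p$,
we call $L(p)$ its \emph{position}.
For a word $w$ and an equation $E: u = v$, let
\begin{equation*}
    Q_{w,x}(L) = \sum_{px \text{ is a prefix of } w} X^{L(p)}
    \qquad \text{and} \qquad
    Q_{E,x}(L) = Q_{u,x}(L) - Q_{v,x}(L).
\end{equation*}
The vector $(Q_{E,x}(L))_{x \in \Xi}$ is the \emph{row} of $E$ at $L$.
The rows of two equations $E, F$ form a $2 \times n$ matrix with minors
\begin{equation*}
    \Delta_{xy}(L) = Q_{E,x}(L) Q_{F,y}(L) - Q_{E,y}(L) Q_{F,x}(L).
\end{equation*}
Let $Z(E,F)$ be the set of those $L \in \R^n$ at which all these minors are zero.
Note that $Z(E,F) = Z(F,E)$.

\begin{lemma} \label{lem:inv}
If $\phi$ is a composition of elementary transformations,
then $L \circ \phi \in Z(E,F)$ if and only if $L \in Z(\phi(E), \phi(F))$.
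\end{lemma}

\begin{proof}
It suffices to consider one transformation $y \mapsto xy$.
Let $L' = L \circ \phi$.
In passing from $w$ and $L'$ to $\phi(w)$ and $L$,
every $y$ at position $r$ becomes
an $x$ at position $r$ and a $y$ at position $r + L(x)$.
All other occurrences keep their positions.
Thus
\begin{equation*}
    Q_{\phi(E),x}(L) = Q_{E,x}(L') + Q_{E,y}(L'),
    \qquad
    Q_{\phi(E),y}(L) = X^{L(x)} Q_{E,y}(L'),
\end{equation*}
and the other entries are unchanged.
The same holds for $F$.
These are invertible column operations,
so they do not affect whether all $2 \times 2$ minors vanish.
\end{proof}

\begin{theorem} \label{thm:crit}
Let $E$ be nontrivial and let $h \in \Sol_{n-1}(E)$.
For every equation $F$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $h$ solves $F$,
\item[(b)] $H_h \subseteq Z(E,F)$,
\item[(c)] $L_h \in Z(E,F)$.
\end{enumerate}
\end{theorem}

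\begin{proof}
Let $g, \phi, z$ be those fixed for $h$,
and let $E' = \phi(E)$ and $G = \pi_z(\phi(F))$.
The equation $E'$ is nontrivial.
By \eqref{eq:solves}, $\pi_z(E')$ is trivial,
and (a) says that $G$ is trivial.

If $L(z) = 0$, then deleting $z$ does not change
the positions of the other unknowns.
So outside column $z$, the row of $E'$ at $L$ is zero
and the row of $\phi(F)$ agrees with that of $G$.
By Lemma \ref{lem:inv}, $L \circ \phi \in Z(E,F)$ is then equivalent to
\begin{equation} \label{eq:product}
    Q_{E',z}(L) \, Q_{G,x}(L) = 0 \qquad \text{for all } x \ne z.
\end{equation}

(a) $\Rightarrow$ (b):
If $G$ is trivial, then \eqref{eq:product} always holds.

(b) $\Rightarrow$ (c):
We have $L_h \in H_h$.

(c) $\Rightarrow$ (a):
Now \eqref{eq:product} holds for $L = L_g$,
and $L(x) > 0$ for $x \ne z$ by the injectivity in Lemma \ref{lem:erase}.
For this $L$, a word $w = z^{k_0} y_1 z^{k_1} \cdots y_r z^{k_r}$,
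where $y_i \ne z$, can be read off from the sums $Q_{w,x}(L)$.
Indeed, the numbers $L(y_1 \cdots y_i)$ increase strictly,
so the sums with $x \ne z$ give $y_1, \dots, y_r$ in order,
and then $Q_{w,z}(L) = \sum_i k_i X^{L(y_1 \cdots y_i)}$ gives the $k_i$.
Hence only trivial equations have a zero row at $L$.
It follows that $Q_{E',z}(L) \ne 0$.
By \eqref{eq:product}, and because $z$ does not occur in $G$,
the row of $G$ is zero. So $G$ is trivial.
\end{proof}

As a first consequence we get \cite[Theorem 6.1]{Sa15},
which extends a result of Harju and Nowotka \cite{HaNo03}.

\begin{corollary} \label{cor:unbal}
If $E$ is not balanced and $\Sol_{n-1}(E,F) \ne \varnothing$,
then $\Sol_{n-1}(E) \subseteq \Sol_{n-1}(F)$.
\end{corollary}

\begin{proof}
Every $h \in \Sol_{n-1}(E)$ has $H_h = W_E$,
so (b) holds for all of them if it holds for one.
\end{proof}

\section{Sets of Length Types} \label{sect:count}

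We now count the hyperplanes contained in $Z(E,F)$.
Let $\Omega$ be the set of vectors in $\R^n$ with all coordinates positive.

\begin{lemma} \label{lem:convex}
If the minor $\Delta_{xy}$ of a pair $E, F$ is not zero for all $L$,
but vanishes on $N$ distinct hyperplanes that meet $\Omega$,
then $N + 1 \leq 2(|E|_x + |E|_y)$.
\end{lemma}

\begin{proof}
Expanding $\Delta_{xy}(L)$ gives terms $\pm X^{L(p) + L(q)}$,
where $p$ is the prefix before an occurrence of $x$ or $y$ in a side of $E$,
and $q$ is the prefix before an occurrence of the other one in a side of $F$.
Regard the exponents as linear forms in $L$ and collect equal forms:
\begin{equation*}
    \Delta_{xy}(L) = \sum_{\alpha \in A} c_\alpha X^{\alpha(L)},
    \qquad c_\alpha \ne 0, \quad A \ne \varnothing.
\end{equation*}
For $\alpha \in A$, the set
\begin{equation*}
    C_\alpha = \{L \in \Omega \mid \alpha(L) < \beta(L)
        \text{ for all } \beta \in A \smallsetminus \{\alpha\}\}
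\end{equation*}
is convex.
It avoids the $N$ hyperplanes, because a unique lowest term cannot cancel.

Fix an occurrence of $x$ or $y$ in $E$ and a side of $F$.
The forms $L(p) + L(q)$ arising from this choice
increase with the length of $q$, at every point of $\Omega$.
Of those that belong to $A$, only the first can have $C_\alpha \ne \varnothing$.
So at most $2(|E|_x + |E|_y)$ of the sets $C_\alpha$ are nonempty.

The hyperplanes cut $\Omega$ into at least $N+1$ open regions,
since each one splits some region left by the previous ones.
Every region contains a point where the forms in $A$ have distinct values,
so it meets some $C_\alpha$.
By convexity, no $C_\alpha$ meets two regions.
So at least $N+1$ of the sets $C_\alpha$ are nonempty.
\end{proof}

\begin{example}
For $E: xyz = zyx$ and $F: xyyz = zyyx$ we have
\begin{equation*}
    \Delta_{xz}(L) = X^{L(yz)} - X^{L(xy)} + X^{L(xyy)} - X^{L(yyz)}.
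\end{equation*}
Only the first two terms can be lowest in $\Omega$.
Their sets $C_\alpha$ leave room for one hyperplane, $L(x) = L(z)$.
It is attached to the common solution $x \mapsto a$, $y \mapsto b$, $z \mapsto a$.
\end{example}

For a nontrivial equation $E$, let
\begin{equation*}
    K(E) = \max_{x \ne y} \, (|E|_x + |E|_y)
    \qquad \text{and} \qquad
    B(E) = \min\{K(E)^2, \ 2K(E) + 1\}.
\end{equation*}

\begin{theorem} \label{thm:count}
If $E, F$ are nontrivial and $\Sol_{n-1}(E) \ne \Sol_{n-1}(F)$,
then there are at most $B(E)$ distinct hyperplanes $H_h$
with $h \in \Sol_{n-1}(E,F)$.
\end{theorem}

\begin{proof}
If $E$ is not balanced, they all equal $W_E$.
So let $E$ be balanced.
Being nontrivial, it has at least two unknowns occurring on both sides.
Thus $K(E) \geq 4$ and $B(E) = 2K(E) + 1$.

Some morphism of rank $n-1$ solves exactly one of $E$ and $F$.
By Theorem \ref{thm:crit}, some minor is nonzero at its length type,
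and this minor vanishes on $H_h$ for all $h \in \Sol_{n-1}(E,F)$.
If $h$ erases no unknown, then $L_h \in H_h \cap \Omega$,
so these $h$ give at most $2K(E) - 1$ hyperplanes by Lemma \ref{lem:convex}.
Otherwise $H_h$ is a hyperplane $L(z) = 0$ with $\pi_z(E)$ trivial.
Then $z$ is one of the two unknowns at the first place
where the sides of $E$ differ, so there are at most two more hyperplanes.
\end{proof}

This contains the covering theorem \cite[Theorem 5.3]{Sa15}.
The hyperplanes just counted cover the length types of $\Sol_{n-1}(E,F)$,
and by Lemma \ref{lem:cover} they form
the only minimal finite cover by hyperplanes.
If $L$ lies in one of them, then $L \in Z(E,F)$,
so by Theorem \ref{thm:crit} a morphism of rank $n-1$ and length type $L$
solves $E$ exactly when it solves $F$.

\section{Chains and Independent Systems} \label{sect:ind}

We can now prove the main theorem, \cite[Theorem 6.3]{Sa15},
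together with a linear bound.

\begin{theorem} \label{thm:main}
Suppose that nontrivial equations $E_1, \dots, E_m$ on $n$ unknowns satisfy
\begin{equation*}
    \Sol_{n-1}(E_1) \supsetneq \Sol_{n-1}(E_1, E_2) \supsetneq
    \dots \supsetneq \Sol_{n-1}(E_1, \dots, E_m) \ne \varnothing.
\end{equation*}
If $m \geq 2$ and $N$ hyperplanes cover
the length types of $\Sol_{n-1}(E_1, E_2)$, then $m \leq N + 1$.
Moreover, $m \leq B(E_1) + 1$.
That is, for some distinct unknowns $x, y$,
\begin{equation*}
    m \leq (|E_1|_x + |E_1|_y)^2 + 1
    \qquad \text{and} \qquad
    m \leq 2(|E_1|_x + |E_1|_y) + 2.
\end{equation*}
\end{theorem}

\begin{proof}
We may assume that $m \geq 2$.
For $i = 2, \dots, m$, choose $h_i \in \Sol_{n-1}(E_1, \dots, E_i)$
so that $h_i$ does not solve $E_{i+1}$ if $i < m$.
For $i < j$, Theorem \ref{thm:crit} shows that
$Z(E_1, E_{i+1})$ contains $H_{h_j}$ but not $H_{h_i}$.
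Thus $h_2, \dots, h_m \in \Sol_{n-1}(E_1, E_2)$
have $m-1$ distinct hyperplanes.
Lemma \ref{lem:cover} gives $m - 1 \leq N$.
Since $\Sol_{n-1}(E_1) \ne \Sol_{n-1}(E_2)$,
Theorem \ref{thm:count} gives $m - 1 \leq B(E_1)$.
\end{proof}

A system is \emph{independent} if every proper subsystem has more solutions.
A \emph{chain} is a sequence of nontrivial equations $E_1, \dots, E_m$
for which the sets $\Sol(E_1, \dots, E_i)$ decrease strictly.
Since $B(E) \leq K(E)^2$,
the next result contains \cite[Corollary 6.4]{Sa15}.

\begin{corollary} \label{cor:three}
Let $E_1, \dots, E_m$ be equations on three unknowns.
If they form an independent system with a nonperiodic solution,
then $m \leq B(E_1) + 1$.
If they form a chain, then $m \leq B(E_1) + 5$.
\end{corollary}

\begin{proof}
In both cases the equations are nontrivial,
so their nonperiodic solutions have rank 2 by Lemma \ref{lem:erase}.
A periodic morphism solves an equation $E$
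exactly when its length type is in $W_E$.

Let the system be independent, with $m \geq 2$ and a nonperiodic solution $h$.
Suppose that some $E_i$ is not balanced.
Then $W_{E_i} = H_h \subseteq W_{E_j}$ for all $j$,
so the periodic solutions of $E_i$ solve the whole system.
So do the nonperiodic ones, by Corollary \ref{cor:unbal},
and this contradicts independence.
Hence all the equations are balanced, and every periodic morphism solves them.
For each $i$ there is a morphism that solves all the equations except $E_i$,
and it must therefore have rank 2.
Thus Theorem \ref{thm:main} applies.

Now consider a chain.
At each of its $m-1$ steps,
the space $W_{E_1} \cap \dots \cap W_{E_i}$
or the set $\Sol_2(E_1, \dots, E_i)$ becomes smaller.
The space can shrink at most three times,
and the set can become empty at most once.
The set shrinks to a nonempty set at most $B(E_1)$ times,
by Theorem \ref{thm:main} applied to $E_1$
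followed by the equations added at those steps.
Altogether, $m - 1 \leq B(E_1) + 4$.
\end{proof}

The equations of an independent system can be listed in any order,
so in the first bound $E_1$ may be taken to be a shortest one.

The number $2K(E) + 1$ in Theorem \ref{thm:count}
is one more than the bound in \cite[Theorem 19]{HoZe15}.
The difference lies only in the erasing solutions:
by \cite[Lemma 16]{HoZe15},
at most one of the two coordinate hyperplanes allowed in our proof can occur.
Saarela's theorem does not need this refinement.

\end{document}
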